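# The mesoscopic central limit theorem for Wigner-type matrices at critical regularity and down to the microscopic scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bulk mesoscopic CLT for Wigner-type matrices is known for $C_c^2$ test functions on scales $N^{-1+\varepsilon}\le\eta_0\le N^{-\varepsilon}$. We replace the lower bound on the scale by the necessary condition $N\eta_0\to\infty$. For entries with regular densities, we prove the CLT for every compactly supported test function in $H^{1/2}$, that is, whenever the limiting variance is finite. For arbitrary entries, we prove it for all such functions that are continuous and of bounded variation.

## 1. Introduction

### 1.1 The model

Let $H$ be an $N\times N$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrix whose entries are centered and independent up to symmetry. For $\beta=2$, the real and imaginary parts of each off-diagonal entry are independent and have equal variance. As in [1], $H$ is of *Wigner type* if $S_{jk}=\mathbb E|H_{jk}|^2$ satisfies
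$$\frac cN\le S_{jk}\le \frac CN,\qquad |S_{jk}-S_{j'k'}|\le \frac CN\Big(\frac{|j-j'|+|k-k'|}{N}\Big)^{1/2},$$
and $\mathbb E|\sqrt NH_{jk}|^p\le C_p$ for every $p$.

For $\operatorname{Im}z>0$, let $(m_j)$ solve $-1/m_j=z+\sum_kS_{jk}m_k$ with $\operatorname{Im}m_j>0$. Then $m=N^{-1}\sum_jm_j$ is the Stieltjes transform of a probability density $\rho$.

Write $H=N^{-1/2}\sum_eh_eE_e$, where $(E_e)$ is the standard Hilbert–Schmidt orthonormal basis of the symmetric or Hermitian matrices. The real variables $h_e$ are independent.

**Definition.** $H$ is *regular* if each $h_e$ has a density $e^{-V_e}$ with $V_e\in C^\infty(\mathbb R)$ and, for all fixed $k,p\ge1$,
$$\sup_{e,x}V_e''(x)\le N^{o(1)},\qquad \max_e\mathbb E|V_e^{(k)}(h_e)|^p\le N^{o(1)}.\tag{1.1}$$

For example, (1.1) holds if $h_e=\xi_e+\sigma_e\mathsf g_e$, where $\xi_e$ is arbitrary, $\mathsf g_e$ is an independent standard Gaussian, and $\max_e\sigma_e^{-1}\le N^{o(1)}$. Indeed, $V_e''\le\sigma_e^{-2}$, and the $k$-th derivative of the density divided by the density equals $(-\sigma_e)^{-k}\mathbb E[\mathrm{He}_k(\mathsf g_e)\mid h_e]$, where $\mathrm{He}_k$ is the Hermite polynomial.

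We write
$$\psi[x,x']=\frac{\psi(x)-\psi(x')}{x-x'},\qquad \psi[x,x]=\psi'(x),\qquad \|g\|_{\dot H}^2=\iint g[x,x']^2\,dx\,dx'.$$
The space $H^{1/2}$ consists of the real $g\in L^2(\mathbb R)$ with $\|g\|_{\dot H}<\infty$.

### 1.2 Previous results

The mesoscopic CLT on all polynomial scales is due to He and Knowles [2] for Wigner matrices, and to Li and Xu [3] for generalized Wigner matrices. For Wigner-type matrices, it was proved by Landon, Lopatto and Sosoe [4] for smooth test functions and by Riabov [1] for $C_c^2$ test functions. Riabov [5] then treated edges and cusps, and Erdős and Lee [6] treated correlated matrices in the bulk.

Both [1] and [6] require $g\in C_c^2$ and $N^{-1+\varepsilon}\le\eta_0\le N^{-\varepsilon}$. For Wigner matrices, Lodhia and Simm [7] predicted that $N\eta_0\to\infty$ suffices.

Johansson [8] conjectured that finiteness of the limiting variance is the only condition needed on the test function. On the macroscopic scale, Kopel [9] proved this for the GUE. Sosoe and Wong [10] reached $H^{1+\delta}$ for complex Wigner matrices. Landon and Sosoe [11] reached $H^{1/2+\delta}$ in the bulk for Wigner matrices with smooth densities. The recent preprint [12] concerns $H^{1/2+\delta}$ for Gaussian $\beta$-ensembles.

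### 1.3 New results

Fix $\varepsilon>0$ and $E_0$ with $\rho(E_0)\ge\varepsilon$.

**Theorem 1.** *Let $H$ be of Wigner type, and suppose that*
$$N\eta_0\to\infty,\qquad \eta_0\le N^{-\varepsilon}.$$
*Let $g\in H^{1/2}$ have compact support, and put $f(x)=g((x-E_0)/\eta_0)$. Assume that either*

*(a) $H$ is regular, or*

*(b) $g$ is continuous and of bounded variation.*

*Then $\mathbb E\operatorname{Tr}f(H)=N\int f\rho+o(1)$, and*
$$\operatorname{Tr}f(H)-\mathbb E\operatorname{Tr}f(H)\ \xrightarrow{d}\ \mathcal N\Big(0,\frac{\|g\|_{\dot H}^2}{2\beta\pi^2}\Big).$$
*In case (a), the variance also converges.*

**Theorem 2.** *Let $H$ be regular and of Wigner type. There is $C$ such that, for all large $N$ and all $f\in H^{1/2}$ supported in $[E_0-N^{-\varepsilon},E_0+N^{-\varepsilon}]$,*
$$\mathbb E\Big|\operatorname{Tr}f(H)-N\int f\rho\Big|^2\le C\|f\|_{\dot H}^2 .$$

Theorem 1(b) contains the main theorem of [1] and makes no additional assumption on $H$. It covers all compactly supported $H^1$ functions, as well as singularities $|x|^\alpha$ for every $\alpha>0$. Theorem 1(a) also allows unbounded test functions. To my knowledge, both the endpoint $H^{1/2}$ and the range $N\eta_0\to\infty$ are new even for non-Gaussian Wigner matrices.

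Section 9 shows that $N\eta_0\to\infty$ is necessary, and that for discrete entries the CLT fails for some continuous $g\in H^{1/2}$. We keep the restriction $\eta_0\le N^{-\varepsilon}$ of [1, 6], so the macroscopic form of Johansson's conjecture is not addressed.

### 1.4 Method

The main new step is Proposition 3.3. After averaging over eigenvectors, the external force on an eigenvalue, which has order $N$, equals a deterministic function of that eigenvalue up to $N^{o(1)}$. Consequently, the eigenvalues in a mesoscopic window are close in total variation to a mixture of exact log-gases. We then estimate these log-gases without losing any factor $N^{o(1)}$.

We borrow the following ideas.

- Conditioning on exterior particles to gain convexity follows Bourgade, Erdős and Yau [13].
- Loop equations were introduced in this context in [8]. Their use for a sharp local law follows Bourgade, Mody and Pain [14].
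- Lemma 5.1 is a continuous version of a spectral gap bound of Anari, Liu, Oveis Gharan and Vinzant [15] for log-concave (Lorentzian) polynomials, proved by a Bochner argument as in [16]. The title of [12] prompted its use here.
- Inequality (5.4) is the Bogoliubov inequality from the Mermin–Wagner argument.
- Section 8 uses moment matching [17, 18].

## 2. Conventions and inputs

Translate the spectral variable so that $E_0=0$, and assume without loss of generality that $\varepsilon\le1/2$. Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues, with unit eigenvectors $u_i$. Set
$$\nu=\sum_i\delta_{\lambda_i}-N\rho\,dx,\qquad \mathcal D=\sup_x|\nu((-\infty,x])|,\qquad G(z)=(H-z)^{-1}.$$
Then $|\nu(\phi)|\le\mathcal D\|\phi'\|_{L^1}$.

We use $\|\cdot\|_p$ for norms of random variables and $\|\cdot\|_{L^p}$ for norms of functions. We write $\xi\prec a$, or $\xi=O_\prec(a)$, if $\|\xi\|_p\le N^{o(1)}a$ for every fixed $p$, uniformly in any parameters. This relation is preserved by products, conditional expectations, and maxima over polynomially many variables.

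An event is *negligible* if its probability is $O(N^{-D})$ for every $D$. Variables with polynomially bounded moments may be discarded on negligible events.

We use three known facts. They hold uniformly over Wigner-type matrices with given constants.

**(I1)** The density $\rho$ is bounded. For some $c_0>0$, $m$ extends from the upper half-plane to a bounded holomorphic function on $|z|<3c_0$, with $\operatorname{Im}m\ge c$ there [19]. In particular, $\rho$ extends holomorphically to this disc.

**(I2)** $\mathcal D\prec1$. This is optimal rigidity in counting-function form; see [20], and [21, §2.3] for uniformity near cusps and small gaps.

**(I3)** Let $\Gamma(z)=\max(1,\max_{j,k}|G_{jk}(z)|)$. For every Hermitian matrix, $\eta\,\Gamma(x+i\eta)$ is nondecreasing in $\eta>0$ [22, §10]. Together with the entrywise local law [20], this gives $\sup_{|x|\le c_0}\Gamma(x+i/N)\prec1$.

Put $\mathcal U(x)=\beta\int\log|x-t|\,\rho(t)\,dt$. Choose $v\in C_c^\infty(\mathbb R)$, with uniformly bounded derivatives, such that $v=\mathcal U'=-\beta\operatorname{Re}m$ on $[-2c_0,2c_0]$.

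Let $\ell=N^{-\alpha}$ with fixed $0<\alpha\le1/4$. Let $\gamma_i$ be the $i/N$-quantile of $\rho$, and define
$$J_\ell=\{i:|\gamma_i|\le\ell\},\qquad \langle x\rangle=\ell+|x|,\qquad \Omega=\{\mathcal D\le\sqrt N\}.$$
The complement of $\Omega$ is negligible. On $\Omega$, we have $|\lambda_i-\gamma_i|\le CN^{-1/2}$ whenever $|\gamma_i|\le2c_0$, and
$$\sum_i\langle\lambda_i\rangle^{-1}\le CN\log N,\qquad \sum_i\langle\lambda_i\rangle^{-2}\le CN/\ell.\tag{2.1}$$

For smooth $\psi$ supported in $[-\ell,\ell]$, let $\partial_\psi=\sum_i\psi(\lambda_i)\partial_{\lambda_i}$ and
$$A_\psi=\sum_i\psi'(\lambda_i)+\beta\sum_{i<j}\psi[\lambda_i,\lambda_j]-N\sum_i(\psi v)(\lambda_i).$$
Substituting $\sum_i\delta_{\lambda_i}=N\rho+\nu$ gives
$$A_\psi=\frac\beta2\iint\psi[x,x']\,d\nu\,d\nu+\beta N\nu(T\psi)+\Big(1-\frac\beta2\Big)\sum_i\psi'(\lambda_i),\tag{2.2}$$
where $T\psi(x)=\mathrm{p.v.}\int\psi(t)\rho(t)(t-x)^{-1}dt$.

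A *bump* is a function $\psi=\psi_*(\cdot/\ell)$ with fixed real $\psi_*\in C_c^\infty(-1,1)$. For a bump,
$$|\partial_x^j\partial_{x'}^k\psi[x,x']|\le C\ell\langle x\rangle^{-1-j}\langle x'\rangle^{-1-k},\qquad |(T\psi)^{(j)}(x)|\le C\ell\langle x\rangle^{-1-j}.\tag{2.3}$$
Hence $A_\psi\prec N$, by (2.2) and (I2).

## 3. The force on an eigenvalue

In Sections 3–7, $H$ is regular. Write its density as $\mathsf p=e^{-W}$, and let $\partial_e$ be the derivative in direction $E_e$. Then $\partial_e^rW=N^{r/2}V_e^{(r)}(h_e)$, and mixed derivatives of $W$ vanish. Define
$$B=\nabla W(H)=\sum_e(\partial_eW)E_e,\qquad \bar{\mathsf p}(M)=\int\mathsf p(UMU^*)\,dU,$$
where $dU$ is Haar measure on the orthogonal or unitary group.

By Weyl's integration formula, the eigenvalue density is proportional to $\bar{\mathsf p}(\operatorname{diag}\lambda)\prod_{i<j}|\lambda_i-\lambda_j|^\beta$. We study
$$b_i=-\partial_{\lambda_i}\log\bar{\mathsf p}(\operatorname{diag}\lambda)=\mathbb E[u_i^*Bu_i\mid\lambda].$$

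Let $\Pi=\sum_{i\in J_{3\ell}}u_iu_i^*$ and $n=|J_{3\ell}|\asymp N\ell$.

**Lemma 3.1.** $\|\Pi(B-Nv(0))\Pi\|\prec N\sqrt\ell$.

*Proof.* Let $M_1,M_2$ be symmetric or Hermitian matrices of sizes $n$ and $N-n$, and let $y_j$ be the eigenvalues of $M_2$. Consider the measure $\mathsf q\,dU\,dM_1\,dM_2$, where
$$\mathsf q(U,M_1,M_2)=c_{N,n}\,\mathsf p\big(U(M_1\oplus M_2)U^*\big)\prod_j|\det(M_1-y_j)|^\beta.$$
Restrict it to the set where the eigenvalues of $M_1$ occupy $n$ prescribed positions in the ordered joint spectrum. By Weyl's formula, for a suitable $c_{N,n}$ each such restriction is a probability measure under which $U(M_1\oplus M_2)U^*$ has the law of $H$. Thus the total mass is $\binom Nn$. We realize $H$ using the positions $J_{3\ell}$.

For a unit vector $w$ in $\mathbb R^n$ or $\mathbb C^n$, respectively, set
$$\mathsf r_{w,t}=\frac{\mathsf q(U,M_1+tww^*,M_2)}{\mathsf q(U,M_1,M_2)}.$$
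Translation invariance of $dM_1$ gives $\mathbb E\,\mathsf r_{w,t}\le\binom Nn$.

Let $\mathrm{Av}$ denote the average over $t\in\pm[\sqrt\ell,2\sqrt\ell]$, for either sign. Fix a $1/4$-net of unit vectors of cardinality at most $e^{Cn}$. By Jensen's inequality, Markov's inequality and a union bound, outside an event of probability at most $e^{-n}$,
$$\mathrm{Av}\log\mathsf r_{w,t}\le Cn\log N\tag{3.1}$$
for both signs and every $w$ in the net.

We now bound the left side from below on $\Omega$. Each $y_j$ lies outside the convex hull of the spectrum of $M_1$. Hence $w^*(M_1-y_j)^{-1}w=(\xi_j-y_j)^{-1}$ for some $\xi_j$ in that hull, and $|\xi_j|\le C\ell$. By the rank-one determinant formula, the determinants contribute
$$\beta\sum_j\Lambda(\xi_j-y_j),\qquad \Lambda(s)=\mathrm{Av}\log|1+t/s|.$$

The function $\widetilde\Lambda=\min(\Lambda,\log N)$ vanishes at infinity, has total variation $O(\log N)$, and satisfies $\int(\Lambda-\widetilde\Lambda)=O(1/N)$. The counting function of the points $y_j-\xi_j$ differs from that of $N\rho$ by $O(N\ell)$. Using $\Lambda\ge\widetilde\Lambda$, the contribution is therefore at least
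$$\beta N\int\Lambda(-x)\rho(x)\,dx-CN\ell\log N=N\,\mathrm{Av}\big(\mathcal U(t)-\mathcal U(0)\big)-CN\ell\log N.$$
Here $\mathcal U(t)-\mathcal U(0)=tv(0)+O(\ell)$.

With $u=U(w\oplus0)$, assumption (1.1) gives
$$W(H+tuu^*)-W(H)\le t\,u^*Bu+N^{1+o(1)}t^2.$$
Comparing with (3.1) for both signs yields $|u^*Bu-Nv(0)|\le N^{1+o(1)}\sqrt\ell$ on the net. The norm of a Hermitian form is at most twice its maximum modulus on a $1/4$-net. ∎

For distinct indices $i_1,\dots,i_k$, define the divided difference
$$b[i_1,\dots,i_k]=\sum_a\frac{b_{i_a}}{\prod_{a'\ne a}(\lambda_{i_a}-\lambda_{i_{a'}})}.$$

**Lemma 3.2.** *For $k\ge3$, with $i_{k+1}=i_1$,*
$$b[i_1,\dots,i_k]=-\Big(\frac2\beta\Big)^{k-1}\mathbb E\Big[\sum_{e_1,\dots,e_k}\frac{\partial_{e_1}\cdots\partial_{e_k}\mathsf p}{\mathsf p}\prod_{a=1}^k u_{i_a}^*E_{e_a}u_{i_{a+1}}\,\Big|\,\lambda\Big].\tag{3.2}$$

*Proof.* Let $\mathbf e_j$ be the coordinate vectors, and consider
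$$M=\operatorname{diag}\lambda+\sum_a\big(t_a\mathbf e_{i_{a+1}}\mathbf e_{i_a}^*+\bar t_a\mathbf e_{i_a}\mathbf e_{i_{a+1}}^*\big).$$
The characteristic polynomial of the perturbed $k\times k$ block is $\prod_a(x-\lambda_{i_a})-\theta$, where $\theta=2\operatorname{Re}(t_1\cdots t_k)$, plus a polynomial in $x,|t_1|^2,\dots,|t_k|^2$ that vanishes at $t=0$. Its roots are simple at $t=0$. Thus, near zero, $\bar{\mathsf p}(M)$ is a smooth function of $\theta$ and the $|t_a|^2$.

The $\theta$-derivative of the root $\lambda_{i_a}$ is $\prod_{a'\ne a}(\lambda_{i_a}-\lambda_{i_{a'}})^{-1}$. Only the term linear in $\theta$ contributes to the coefficient of $t_1\cdots t_k$. Therefore
$$\partial_{t_1}\cdots\partial_{t_k}\bar{\mathsf p}(M)\big|_{t=0}=-\frac2\beta\,b[i_1,\dots,i_k]\,\bar{\mathsf p}(\operatorname{diag}\lambda),$$
with Wirtinger derivatives when $\beta=2$.

On the other hand, if $U$ has columns $u_j$, then $\partial_{t_a}\operatorname{Tr}(E_eUMU^*)=(2/\beta)\,u_{i_a}^*E_eu_{i_{a+1}}$. Differentiating under the Haar integral proves (3.2). ∎

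**Proposition 3.3.** $\max_{i\in J_\ell}|b_i-Nv(\lambda_i)|\prec1$.

*Proof.* **Step 1: approximation by a random polynomial.** Work on $\Omega$, which depends only on $\lambda$. Fix $k\ge3$ with $N\ell^{k/2}\le1$. Choose disjoint sets $I_2,\dots,I_k\subset J_{3\ell}\setminus J_{2\ell}$, each of size $\asymp N\ell$.

Let $q$ be the average, over $i_a\in I_a$, of the Lagrange polynomial through the points $(\lambda_{i_a},b_{i_a})$, $2\le a\le k$. Its degree is at most $k-2$. For $i\in J_{2\ell}$, put
$$D_1=u_iu_i^*,\qquad D_a=\frac1{|I_a|}\sum_{j\in I_a}(\lambda_i-\lambda_j)u_ju_j^*\quad(a\ge2).$$
Then $\|D_a\|\le C/N$ for $a\ge2$.

Take $i_1=i$ in (3.2), multiply by $\prod_{a\ge2}(\lambda_i-\lambda_{i_a})$, and average. Newton's interpolation formula gives
$$b_i-q(\lambda_i)=-\Big(\frac2\beta\Big)^{k-1}\mathbb E\Big[\sum_{e_1,\dots,e_k}\frac{\partial_{e_1}\cdots\partial_{e_k}\mathsf p}{\mathsf p}\operatorname{Tr}(D_1E_{e_1}\cdots D_kE_{e_k})\,\Big|\,\lambda\Big].$$

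Expand the derivative of $e^{-W}$ over set partitions of $\{1,\dots,k\}$. Summing over the index of a singleton $\{a\}$ replaces $E_{e_a}$ by $-B$. Since $D_aD_{a+1}=0$ cyclically, we may use $Y_a=-(B-Nv(0))$ instead.

For a block of size $r\ge2$, take independent uniform $r$-th roots of unity $\omega_e$, with independent families for different blocks. Choose $c_e\in\mathbb C$ with $c_e^r=-V_e^{(r)}(h_e)$. For every $a$ in the block, set
$$Y_a=\sqrt N\sum_e\omega_ec_eE_e.$$
The expectation of $\omega_{e_1}\cdots\omega_{e_r}$ is one if all indices agree and zero otherwise. So the contribution of the partition is exactly $\mathbb E_\omega\operatorname{Tr}(D_1Y_1\cdots D_kY_k)$.

For unit vectors $w,w'$, Bessel's inequality gives $\sum_e|w^*E_ew'|^2\le1$. Conditionally on $H$, apply Hoeffding's inequality and a net of size $e^{Cn}$ in the range of $\Pi$. For non-singleton blocks this gives
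$$(\mathbb E_\omega\|\Pi Y_a\Pi\|^p)^{1/p}\le C_p\sqrt{Nn}\,\max_e|c_e|\prec N\sqrt\ell.$$
Lemma 3.1 gives the same bound for singletons. Since $D_a=\Pi D_a\Pi$ and $D_1$ has rank one,
$$\mathbf 1_\Omega\max_{i\in J_{2\ell}}|b_i-q(\lambda_i)|\prec N^{1-k}(N\sqrt\ell)^k\le1.\tag{3.3}$$

**Step 2: averaged information.** Let $\psi$ be a bump. The derivative of the map $H\mapsto\psi(H)$ has eigenvalues $\psi'(\lambda_i)$ and, with multiplicity $\beta$, $\psi[\lambda_i,\lambda_j]$ for $i<j$. Hence
$$\operatorname{div}\psi(H)=A_\psi+N\sum_i(\psi v)(\lambda_i).$$
Set $\Delta=\operatorname{Tr}(\psi(H)B)-\operatorname{div}\psi(H)$. Integration by parts gives $\mathbb E\Delta^{2p}=(2p-1)\mathbb E[\Delta^{2p-2}\dot\Delta]$, where $\dot\Delta$ is the derivative of $\Delta$ in direction $\psi(H)$:
$$\dot\Delta=\nabla^2W[\psi(H),\psi(H)]+\operatorname{Tr}\big((\psi\psi')(H)B\big)-\partial_\psi\operatorname{div}\psi(H).$$
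Each term is $O_\prec(N^2)$. For the first use (1.1), for the second use Lemma 3.1, and for the third use (2.1) and (2.3). Hölder's inequality gives $\Delta\prec N$. Conditioning on $\lambda$ and using $A_\psi\prec N$, we obtain
$$\sum_i\psi(\lambda_i)\big(b_i-Nv(\lambda_i)\big)\prec N.\tag{3.4}$$

**Step 3: identifying the polynomial.** On $[-3\ell,3\ell]$, the Taylor polynomial of $Nv$ at zero of degree $k-2$ has error $O(N\ell^{k-1})=O(1)$. Write $q$ minus this polynomial as $\sum_{j=0}^{k-2}q_j(x/\ell)^j$.

Fix a nonzero bump $\psi\ge0$, and apply (3.4) to $\psi(x)(x/\ell)^{j'}$ for $0\le j'\le k-2$. By (3.3), on $\Omega$,
$$\sum_jq_j\,\frac1{N\ell}\sum_i\psi(\lambda_i)(\lambda_i/\ell)^{j+j'}\prec\ell^{-1}.$$
The matrix of this system is $\rho(0)\int\psi_*(t)t^{j+j'}dt+o(1)$, which has bounded inverse. Thus $\mathbf 1_\Omega q_j\prec\ell^{-1}$, and
$$\max_{i\in J_\ell}|b_i-Nv(\lambda_i)|\prec\ell^{-1}.$$
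Finally, apply this bound on the larger scale $N^{-\alpha'}$, with $\alpha'>0$ arbitrarily small. ∎

## 4. Reduction to a log-gas

From now on,
$$d=N^{-\varepsilon},\qquad \ell=\sqrt d,\qquad J=J_\ell,\qquad y=(\lambda_j)_{j\notin J}.$$
Given $y$, the remaining eigenvalues are ordered and lie in an interval $(y_-,y_+)$. Let $\sigma_y$ be the probability measure on this convex configuration set with density proportional to
$$\prod_{\substack{i<j\\ i,j\in J}}|\lambda_i-\lambda_j|^\beta\ \prod_{i\in J}\Big(e^{-N\mathcal U(\lambda_i)}\prod_{j\notin J}|\lambda_i-y_j|^\beta\Big).$$

By Proposition 3.3,
$$\mathcal I:=\frac\ell N\sum_{i\in J}\big(b_i-Nv(\lambda_i)\big)^2\prec\ell^2.$$
Let $\mathcal G$ be the set of $y$ with $\mathbb P(\Omega\mid y)>0$ and $\mathbb E[\mathcal I\mid y]\le\ell$. Its complement is negligible. Define $\mathbb Q$ by sampling $y$ from $\mathbb P(\cdot\mid\mathcal G)$ and then sampling the other eigenvalues from $\sigma_y$.

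**Proposition 4.1.** *The eigenvalue laws $\mathbb P$ and $\mathbb Q$ have total variation distance $O(\sqrt\ell)$. Outside a set negligible for both measures, $1/2\le d\mathbb P/d\mathbb Q\le2$.*

*Proof.* For $y\in\mathcal G$, we have $y_\pm=\pm\ell+O(N^{-1/2})$, and at least $cN\ell$ exterior points lie in $[-2\ell,2\ell]$. The Hessian of the negative log-density of $\sigma_y$ is therefore at least $cN/\ell-CN\ge c'N/\ell$. By the Brascamp–Lieb inequality [23],
$$\operatorname{Var}_{\sigma_y}F\le\frac{C\ell}{N}\int|\nabla F|^2d\sigma_y.$$

Write $\mathbb P(\cdot\mid y)=R^2\sigma_y$ with $R>0$. Then $\partial_{\lambda_i}R=-\frac12R\,(b_i-Nv(\lambda_i))$, so $\operatorname{Var}_{\sigma_y}R\le C\ell$. Since $\int R^2d\sigma_y=1$, it follows that $\int(R-1)^2d\sigma_y\le C\ell$. This proves the total variation bound.

Fix an integer $M$, let $\tau=1/(4M)$, and define
$$F_k=(|R-1|-k\tau)_+,\qquad a_k=\mathbb E_{\mathbb Q}[(1+R^2)\mathbf 1_{F_k>0}].$$
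For $k\ge1$ and large $N$, $F_k$ vanishes with $\sigma_y$-probability at least $1/2$. Hence $\int F_k^2d\sigma_y\le2\operatorname{Var}_{\sigma_y}F_k$. For $1\le k<M$ and every $D$, we get
$$a_{k+1}\le C_M\mathbb E_{\mathbb Q}F_k^2\le C_M\mathbb E_{\mathbb Q}[R^2\mathcal I\,\mathbf 1_{F_k>0}]\le C_M\ell\,a_k+O(N^{-D}).$$
The last step uses $R^2\mathbb Q=\mathbb P(\cdot\mid\mathcal G)$ and $\mathcal I\prec\ell^2$ under $\mathbb P$.

Iterating shows that $\{|R-1|>1/4\}$ has probability $O_M(\ell^{M-1})$ under both measures. Since $M$ is arbitrary, this set is negligible. ∎

In particular, (I2) also holds under $\mathbb Q$. The bounds (2.1) hold $\mathbb Q$-almost surely, because $y\in\mathcal G$ and $|J|\le CN\ell$.

## 5. Estimates for the log-gas

In Sections 5–7, expectations refer to $\mathbb Q$ unless stated otherwise. The symbols $\mathbb E_y$ and $\operatorname{Var}_y$ refer to $\sigma_y$.

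### 5.1 Two inequalities

**Lemma 5.1.** *Let $\Phi$ be bounded and symmetric in $(\lambda_i)_{i\in J}$. Label these particles uniformly at random. If $\Phi^{(i)}$ does not depend on particle $i$, then*
$$\operatorname{Var}_y\Phi\le\mathbb E_y\sum_{i\in J}|\Phi-\Phi^{(i)}|^2.\tag{5.1}$$

*Proof.* We may take $\Phi$ real. First consider two particles with density proportional to $|x-x'|^\beta w(x)w(x')$ on a bounded square.

For a signed measure $\mu$ of total mass zero, $\iint|x-x'|^\beta d\mu\,d\mu\le0$. Indeed, this integral is $-2\int\mu((-\infty,t])^2dt$ for $\beta=1$, and $-2(\int x\,d\mu)^2$ for $\beta=2$. Given a bounded $\phi$ with $\mathbb E\phi(x)=0$, choose $c$ with $\int(\phi-c)w=0$. Then
$$\mathbb E[\phi(x)\phi(x')]+c^2=\mathbb E[(\phi(x)-c)(\phi(x')-c)]\le0.$$
For a centered symmetric $\Phi(x,x')$ and $\phi(x)=\mathbb E[\Phi\mid x]$, it follows that
$$\mathbb E[(\Phi-\phi(x))(\Phi-\phi(x'))]=\mathbb E(\Phi-\phi(x)-\phi(x'))^2-\mathbb E[\phi(x)\phi(x')]\ge0.$$

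Now let $\mathsf E_i$ be conditional expectation given all particles except $i$. Consider the bounded nonnegative operator $\mathcal L=\sum_{i\in J}(1-\mathsf E_i)$ on symmetric $L^2$ functions. Every two-particle conditional law has the form above, so
$$\langle(1-\mathsf E_i)\Phi,(1-\mathsf E_j)\Phi\rangle\ge0\qquad(i\ne j).$$
Thus $\mathcal L^2\ge\mathcal L$, and the spectrum of $\mathcal L$ lies in $\{0\}\cup[1,\infty)$. Its kernel consists of constants, since the density is positive almost everywhere on a product set. Therefore $\operatorname{Var}_y\Phi\le\sum_i\mathbb E_y|\Phi-\mathsf E_i\Phi|^2$, which implies (5.1). ∎

For smooth $\psi,\phi$ supported in $[-3\ell/4,3\ell/4]$ and Lipschitz $\Phi$, integration by parts gives the loop equation
$$\mathbb E_y[A_\psi\Phi]=-\mathbb E_y[\partial_\psi\Phi].\tag{5.2}$$
There are no boundary terms, because the density vanishes at collisions. In particular, $\mathbb E_yA_\psi=0$.

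Direct differentiation gives $\partial_\psi A_\phi=A_{\psi\phi'}-\mathcal K(\psi,\phi)$, where
$$\mathcal K(\psi,\phi)=\frac\beta2\sum_{i,j}\psi[\lambda_i,\lambda_j]\phi[\lambda_i,\lambda_j]+\Big(1-\frac\beta2\Big)\sum_i(\psi'\phi')(\lambda_i)+N\sum_i(v'\psi\phi)(\lambda_i).$$
Consequently,
$$\mathbb E_y[A_\psi A_\phi]=\mathbb E_y\mathcal K(\psi,\phi).\tag{5.3}$$

Fix a bump $0\le\chi\le1$ that equals one on $[-\ell/2,\ell/2]$ and is supported in $[-3\ell/4,3\ell/4]$. By (2.1) and (2.3), $|\mathcal K(\chi,\chi)|\le CN^2$. Cauchy–Schwarz in (5.2) now gives
$$|\mathbb E_y\partial_\chi\Phi|^2\le CN^2\operatorname{Var}_y\Phi.\tag{5.4}$$

### 5.2 A local law without loss

Write $z=x+i\eta$, and define
$$r_z(t)=\frac1{t-z},\qquad s(z)=\sum_ir_z(\lambda_i),\qquad X(z)=\nu(r_z),\qquad a(z)=2\pi i\rho(z),\qquad \kappa=\frac2\beta-1.$$
We work in
$$\mathcal S=\{|x|\le Kd,\ (KN)^{-1}\le\eta\le Kd\},$$
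where $K$ is any fixed large constant. Enlarging $K$ allows us to apply Cauchy's estimates.

Put $Y(z)=-\frac2{\beta N}A_{\chi r_z}$ and $Z_2=X^2+\kappa X'$. We claim that, on $\mathcal S$,
$$Y=aX+N^{-1}Z_2+O_\prec(\ell^{-1}),\qquad \mathbb E_y[Y\Phi]=\frac2{\beta N}\mathbb E_y[\partial_{\chi r_z}\Phi].\tag{5.5}$$

The second statement is (5.2). For the first, note that $r_z[t,t']=-r_z(t)r_z(t')$, while $\theta_z=(1-\chi)r_z$ satisfies
$$|\partial_t^j\partial_{t'}^k\theta_z[t,t']|\le C\langle t\rangle^{-1-j}\langle t'\rangle^{-1-k}.\tag{5.6}$$
For $\psi=\chi r_z$, the double integral in (2.2) is therefore $-X^2+O_\prec(\ell^{-2})$, and $\sum_i\psi'(\lambda_i)=-X'+O_\prec(N/\ell)$.

The function $\mathsf k=T\chi$ extends to a bounded holomorphic function on $|z|<\ell/2$. In the upper half-disc it equals $\int\chi\rho\,r_z-i\pi\rho(z)$, and it extends below by reflection. Partial fractions give
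$$T(\chi r_z)(t)=\mathsf k[t,z]-i\pi\rho(z)r_z(t).$$
By Cauchy's estimates and (2.3), $|\partial_t\mathsf k[t,z]|\le C\langle t\rangle^{-2}$. Hence $\nu(\mathsf k[\cdot,z])\prec\ell^{-1}$, which proves (5.5).

**Lemma 5.2.** *For $|x|\le c_0$ and $(KN)^{-1}\le\eta\le Kd$, under both $\mathbb P$ and $\mathbb Q$,*
$$\|X^{(j)}(z)\|_p\le C_{j,p}\,\eta^{-1-j}.\tag{5.7}$$
*For $j=0$, this holds for all $0<\eta\le Kd$. Moreover, for bounded $h\ge0$ supported in $[-\ell/2,\ell/2]$,*
$$\mathbb E_{\mathbb Q}\sum_ih(\lambda_i)\le CN\|h\|_{L^1}.\tag{5.8}$$

*Proof.* First let $z\in\mathcal S$, and set $\zeta=X/N$, $F=\zeta(\zeta+a)$ and $\delta=(N\eta)^{-1}\le K$. Since $\operatorname{Im}s>0$, we have $\operatorname{Im}(\zeta+a)\ge\operatorname{Im}(a-m)\ge c$. Hence $|F|\asymp|\zeta|(1+|\zeta|)$.

The identity $\sum_i|r_z(\lambda_i)|^2=\operatorname{Im}s/\eta$ gives
$$N^{-2}|X'|\le C\delta(1+|\zeta|),\qquad N^{-2}\big(|\partial_{\chi r_z}\zeta|+|\partial_{\chi r_z}\bar\zeta|\big)\le C\delta^2(1+|\zeta|).$$
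Apply (5.5), divided by $N$, with $\Phi=F^{p-1}\bar F^p$. The error $O_\prec((N\ell)^{-1})$ has $L^{2p}$ norm at most $\delta$. Since $(1+|\zeta|)^2\le C(1+|F|)$, Hölder's inequality shows that $M=\|F\|_{2p}$ satisfies
$$M^2\le C\delta(1+M)^{1/2}M+C\delta^2(1+M).$$
Thus $M\le C\delta$. This proves (5.7) on $\mathcal S$ for $j=0$, and Cauchy's estimates give the derivatives.

Proposition 4.1 transfers these bounds to $\mathbb P$. All preceding arguments are uniform when the center of the window is moved within $[-c_0,c_0]$. So (5.7) holds under $\mathbb P$ for all $|x|\le c_0$, and it transfers back to $\mathbb Q$.

For $\eta<1/N$, use $|s'|\le\operatorname{Im}s/\eta$ and the monotonicity of $\eta\operatorname{Im}s$ to obtain
$$|s(x+i\eta)-s(x+i/N)|\le\frac{\operatorname{Im}s(x+i/N)}{N\eta}.$$
This proves the extension for $j=0$.

For (5.8), we may assume that $h$ is supported in an interval $I\subset[-\ell/2,\ell/2]$ of length $1/N$. By (5.7), the number of particles in $I$ has bounded second moment. Let $F_0$ be supported in $I$, with $F_0'=h-N\|h\|_{L^1}\mathbf 1_I$. Then $|F_0|\le\|h\|_{L^1}\mathbf 1_I$. Applying (5.4) to $\sum_iF_0(\lambda_i)$ proves (5.8). ∎

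### 5.3 Integrated estimates

For $\phi\in L^2$ supported in $[-3d,3d]$ and $1/N\le\eta\le2d$, write
$$(\phi,F)_\eta=\int\phi(x)F(x+i\eta)\,dx.$$
Assign weight $j+1$ to $X^{(j)}$.

**Lemma 5.3.** *If $Z$ is a fixed polynomial in $X,X',\dots$ that is homogeneous of weight $w$, then*
$$\mathbb E\operatorname{Var}_y(\phi,Z)_\eta\le CN\eta^{2-2w}\|\phi\|_{L^2}^2.$$

*Proof.* Removing particle $i$ replaces $X^{(j)}$ by $X^{(j)}-j!\,r_z(\lambda_i)^{j+1}$. It therefore changes $Z$ by $\sum_{q=1}^wr_z(\lambda_i)^qM_q(z)$. Here $M_q$ is the same for every $i$ and has weight $w-q$, so $\|M_q\|_4\le C\eta^{q-w}$.

Let $k_{q,\eta}(t)=(t-i\eta)^{-q}$, and let $P_\eta$ be the Poisson kernel. Then $k_{q,\eta}=P_{\eta/2}*k_{q,\eta/2}$. Set
$$F_q=k_{q,\eta/2}*\big(\phi\,M_q(\cdot+i\eta)\big).$$
By (5.1), Jensen's inequality and Cauchy–Schwarz,
$$\mathbb E\operatorname{Var}_y(\phi,Z)_\eta\le C\sum_q\int\Big\|\sum_{i\in J}P_{\eta/2}(\lambda_i-t)\Big\|_2\,\|F_q(t)\|_4^2\,dt.$$
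The first norm is at most $CN$. This follows from (5.7) if $|t|\le c_0$, and from $|\lambda_i|\le2\ell$ otherwise.

Convolution with $k_{q,\eta/2}$ has norm at most $C\eta^{1-q}$ on $L^2(\mathbb R;L^4(\mathbb Q))$. For $q\ge2$ this is Young's inequality. For $q=1$ it follows from the boundedness of the Hilbert transform on that space [24]. Hence $\int\|F_q(t)\|_4^2\,dt\le C\eta^{2-2w}\|\phi\|_{L^2}^2$. ∎

**Lemma 5.4.** *For $\phi$ and $\eta$ as above,*
$$\|(\phi,X-Y/a)_\eta\|_2\le\frac{C\|\phi\|_{L^2}}{\sqrt N\,\eta}+\frac{N^{o(1)}\|\phi\|_{L^1}}{\ell}.$$

*Proof.* Since $\mathbb E_yY=0$, (5.5) gives
$$X-Y/a=\mathbb E_yX-(Na)^{-1}(Z_2-\mathbb E_yZ_2)+O_\prec(\ell^{-1}).$$
Lemma 5.3 bounds the contribution of the middle term. It remains to treat $\mathbb E_yX$.

The first identity below is (5.5) with $\Phi=1$. The second is its derivative in $z$; the error terms are holomorphic, so Cauchy's estimates apply. The third is (5.5) with $\Phi=X(z)$, using $\partial_{\chi r_z}X=-X''/2+O_\prec(N/\ell^2)$.
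$$\begin{aligned}
a\,\mathbb E_yX&=-N^{-1}\mathbb E_yZ_2+O_\prec(\ell^{-1}),\\
a\,\mathbb E_yX'&=-N^{-1}\mathbb E_yZ_2'+O_\prec((\eta\ell)^{-1}),\\
a\,\mathbb E_yX^2&=-N^{-1}\mathbb E_y[XZ_2+X''/\beta]+O_\prec((\eta\ell)^{-1}).
\end{aligned}$$
Let $Z_3=XZ_2+\kappa Z_2'+X''/\beta$, which has weight three. Substituting the last two identities into the first gives
$$\mathbb E_yX=(Na)^{-2}\mathbb E_yZ_3+O_\prec(\ell^{-1}).\tag{5.9}$$

By (2.1), $\partial_\chi X^{(j)}=-X^{(j+1)}+O(N\ell^{-1-j})$. Hence $\partial_\chi Z_3=-Z_3'+O_\prec(N\ell^{-1}\eta^{-2})$. Differentiating (5.9) therefore gives
$$\mathbb E_yX'=-(Na)^{-2}\mathbb E_y\partial_\chi Z_3+O_\prec((\eta\ell)^{-1}).$$
Apply (5.4) and Lemma 5.3 to $(\phi,a^{-2}Z_3)_\eta$, absorbing the bounded factor $a^{-2}$ into $\phi$. We obtain
$$\|(\phi,\mathbb E_yX')_\eta\|_2\le\frac{C\|\phi\|_{L^2}}{\sqrt N\,\eta^2}+\frac{N^{o(1)}\|\phi\|_{L^1}}{\eta\ell}.$$
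Integrate this bound over heights from $\eta$ to $2d$. At height $2d$, the first identity gives $\mathbb E_yX\prec(Nd^2)^{-1}+\ell^{-1}\le2\ell^{-1}$. This proves the lemma. ∎

**Lemma 5.5.** *For $z,w\in\mathcal S$, we have $|\mathbb E\,Y(z)\overline{Y(w)}|\le C|z-\bar w|^{-2}$. Consequently, for $\phi\in L^2(\mathcal S)$,*
$$\Big\|\int_{\mathcal S}\phi(z)\frac{Y(z)}{a(z)}\,d^2z\Big\|_2\le C\|\phi\|_{L^2(\mathcal S)}.$$

*Proof.* Apply (5.3) to $\chi r_z$ and $\chi r_{\bar w}$. We use
$$r_zr_{\bar w}=\frac{r_z-r_{\bar w}}{z-\bar w},\qquad \sum_i|r_z(\lambda_i)|\prec N,$$
where the second bound follows from (I2).

The third term of $\mathcal K$ is $O_\prec(N^2/|z-\bar w|)$. By (5.6), removing $\chi$ from the first two terms costs $O_\prec(N^2/\ell^2)$. Since $|z-\bar w|\le Cd$, both errors have expectation at most $N^2|z-\bar w|^{-2}$ in modulus. The remaining terms are bounded by
$$\frac C{|z-\bar w|^2}\Big(|s(z)-s(\bar w)|^2+\frac{\operatorname{Im}s(z)}{\operatorname{Im}z}+\frac{\operatorname{Im}s(w)}{\operatorname{Im}w}\Big).$$
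By (5.7), the bracket has expectation $O(N^2)$.

The second assertion follows from Schur's test, because
$$\int_{\operatorname{Im}w>0}|z-\bar w|^{-2}(\operatorname{Im}w)^{-1/2}\,d^2w=\pi^2(\operatorname{Im}z)^{-1/2}.\qquad∎$$

## 6. Proof of Theorem 2

First let $f$ be smooth and supported in $[-2d,2d]$, with $\|f\|_{\dot H}=1$. Restricting one variable in the definition of $\|f\|_{\dot H}$ to $[3d,4d]$ gives $\|f\|_{L^2}^2\le Cd$, and hence $\|f\|_{L^1}\le Cd$. Also $\int|\xi||\hat f(\xi)|^2d\xi\le C$.

Decompose
$$f=(2P_{1/N}-P_{2/N})*f+F',\qquad \hat F(\xi)=\frac{(1-e^{-|\xi|/N})^2}{i\xi}\hat f(\xi).$$

**High frequencies.** Plancherel's theorem gives $\|F'\|_{L^2}^2\le C/N$ and $\|F\|_{L^2}^2\le C/N^3$. The same bounds hold for $F_1(x)=\chi(2x)F(x)$. By (5.1), (5.4) and (5.8),
$$\mathbb E\operatorname{Var}_y\sum_iF_1'(\lambda_i)\le CN\|F_1'\|_{L^2}^2\le C,$$
$$\mathbb E\Big|\mathbb E_y\sum_iF_1'(\lambda_i)\Big|^2\le CN^2\,\mathbb E\operatorname{Var}_y\sum_iF_1(\lambda_i)\le CN^3\|F_1\|_{L^2}^2\le C.$$
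Moreover, $N|\int F_1'\rho|=N|\int F_1\rho'|\le C$.

For $|x|\ge\ell/4$, the decay of the Poisson kernel gives $|F^{(j)}(x)|\le CdN^{-1}|x|^{-1-j}$ for $j\le2$. Thus $|\nu(F'-F_1')|\le C\mathcal D\,d/(N\ell^2)$. Altogether, $\|\nu(F')\|_2\le C$.

**Low frequencies.** Let $\eta_*\in\{1/N,2/N\}$. Then $\nu(P_{\eta_*}*f)=\pi^{-1}\operatorname{Im}(f,X)_{\eta_*}$.

Fix a smooth probability density $\varphi$ supported in $[-1,1]$, and put
$$\varphi_t=t^{-1}\varphi(\cdot/t),\qquad f_t=f*\varphi_t,\qquad \phi_t=\partial_tf_t-i\partial_xf_t.$$
Since $\hat\phi_t(\xi)=\xi\,(\hat\varphi'+\hat\varphi)(t\xi)\,\hat f(\xi)$, we have $\int_0^\infty\|\phi_t\|_{L^2}^2dt\le C$. Differentiating $(f_t,X)_{\eta_*+t}$ in $t$ gives
$$(f,X)_{\eta_*}=(f_d,X)_{\eta_*+d}-\int_0^d(\phi_t,X)_{\eta_*+t}\,dt.$$

By (5.7), the first term has $L^2$ norm at most $C\|f\|_{L^1}/d\le C$. In the integral, write $X=Y/a+(X-Y/a)$. Lemma 5.5 bounds the contribution of $Y/a$ by $C$. Lemma 5.4 and Cauchy–Schwarz bound the rest by
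$$C\Big(\int_0^d\frac{dt}{N(\eta_*+t)^2}\Big)^{1/2}+N^{o(1)}\frac d\ell\le C.$$
We have proved $\mathbb E_{\mathbb Q}|\nu(f)|^2\le C$.

**Return to $\mathbb P$.** Integration by parts in the direction of the identity matrix gives
$$\mathbb E_{\mathbb P}\operatorname{Tr}\Psi'(H)=\mathbb E_{\mathbb P}[\operatorname{Tr}\Psi(H)\operatorname{Tr}B]$$
for $\Psi'\in C_c^\infty$. Since $\operatorname{Tr}B\prec N^{3/2}$, the mean eigenvalue counting measure has density at most $N^3$. Hence
$$\|\nu(h)\|_{L^p(\mathbb P)}\le N^C\|h\|_{L^p}\qquad(p=2,4).\tag{6.1}$$
The Sobolev embedding gives $\|f\|_{L^4}\le C$. By (6.1) and Cauchy–Schwarz, the exceptional set of Proposition 4.1 contributes $o(1)$ to $\mathbb E_{\mathbb P}|\nu(f)|^2$, uniformly in $f$. Therefore $\mathbb E_{\mathbb P}|\nu(f)|^2\le C$.

For general $f\in H^{1/2}$ supported in $[-d,d]$, mollify at fixed $N$ and pass to the limit using (6.1). ∎

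## 7. Proof of Theorem 1(a)

For $w\notin\mathbb R$, set $\xi(w)=\eta_0X(\eta_0w)$. Lemma 5.2 gives
$$\|\xi(w)\|_p\le C_p/|\operatorname{Im}w|\tag{7.1}$$
for bounded $w$, under both measures.

Fix $w$ with $\operatorname{Im}w>0$, and let $z=\eta_0w$. Since $N\eta_0\to\infty$, (5.5) gives $\eta_0Y(z)=2\pi i\rho(0)\xi(w)+o(1)$ in every $L^p$.

Let $\tilde s(w')=s(\eta_0w')/N$. By (2.1), for fixed nonreal $w'$,
$$\frac{\eta_0}N\partial_{\chi r_z}\xi(w')=-\partial_{w'}\frac{\tilde s(w)-\tilde s(w')}{w-w'}+o(1).$$
By (7.1), the difference between $\tilde s(w')$ and $\operatorname{Re}m(0)+i\pi\rho(0)\operatorname{sgn}\operatorname{Im}w'$ tends to zero in every $L^p$. The convergence is locally uniform off the real axis and extends to derivatives. Thus the right side above equals
$$-2\pi i\rho(0)\frac{\mathbf 1_{\operatorname{Im}w'<0}}{(w-w')^2}+o(1).$$

Taking $\Phi=\prod_{j=1}^k\xi(w_j)$ in (5.5) now gives
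$$\mathbb E\Big[\xi(w)\prod_j\xi(w_j)\Big]=\sum_j\mathcal C(w,w_j)\,\mathbb E\prod_{j'\ne j}\xi(w_{j'})+o(1),$$
where
$$\mathcal C(w,w')=-\frac2\beta\,\frac{\mathbf 1_{\operatorname{Im}w\operatorname{Im}w'<0}}{(w-w')^2}=\frac1{2\beta\pi^2}\iint r_w[x,x']\,r_{w'}[x,x']\,dx\,dx'.\tag{7.2}$$
The last equality follows by residues, since the double integral equals $(\int r_wr_{w'})^2$. Conjugation gives the same recursion for $\operatorname{Im}w<0$. This is Wick's recursion, so all joint moments converge to those of a centered Gaussian field with covariance $\mathcal C$.

For $g\in C_c^\infty$, take a compactly supported extension $\tilde g$ with $|\bar\partial\tilde g(w)|\le C|\operatorname{Im}w|$. The Helffer–Sjöstrand formula gives
$$g=\frac1\pi\int\bar\partial\tilde g(w)\,r_w\,d^2w,\qquad \nu(f)=\frac1\pi\int\bar\partial\tilde g(w)\,\xi(w)\,d^2w.$$
By (7.1), dominated convergence and (7.2), the moments of $\nu(f)$ converge to those of $\mathcal N(0,\|g\|_{\dot H}^2/(2\beta\pi^2))$. Proposition 4.1 and (7.1) transfer this convergence to $\mathbb P$.

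For compactly supported $g\in H^{1/2}$, choose smooth $g_k\to g$ in $H^{1/2}$ with a common compact support, and let $f_k=g_k(\cdot/\eta_0)$. The seminorm is scale invariant. Theorem 2, applied with $\varepsilon/2$, gives
$$\limsup_N\|\nu(f-f_k)\|_{L^2(\mathbb P)}\le C\|g-g_k\|_{\dot H}.$$
Letting $k\to\infty$ proves convergence of the distribution, mean and variance of $\nu(f)$. ∎

## 8. Proof of Theorem 1(b)

Now let $H$ be any Wigner-type matrix.

**A matching ensemble.** Let $0<\sigma<1/2$, and let $\mathsf h$ be a coordinate $h_e$ normalized to have variance one. Choose a centered two-point variable with variance $1/2$ and third moment $\mathbb E\mathsf h^3$. Its values are uniformly bounded. Replace $\mathsf h$ by this variable with probability $2\sigma^2$, and then add an independent $\mathcal N(0,\sigma^2)$ variable.

The first three moments are unchanged, the fourth changes by $O(\sigma^2)$, and all moments remain uniformly bounded. Undoing the normalization gives a Wigner-type matrix $H^\sigma$ with the same $S$. It is regular whenever $\sigma^{-1}\le N^{o(1)}$. Write $\nu^\sigma$ for its centered counting measure.

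Set $\delta=(N\log N)^{-1}$. Call a real smooth function $h=h_N$ *admissible* if it is supported in $[-\ell/2,\ell/2]$ and $\|h^{(j)}\|_{L^1}\le C\delta^{1-j}$ for $1\le j\le7$.

**Lemma 8.1.** *If $h$ is admissible and $\Theta$ has bounded derivatives of orders one to five, then, uniformly in $\sigma$,*
$$|\mathbb E\Theta(\nu(h))-\mathbb E\Theta(\nu^\sigma(h))|\le N^{o(1)}(\sigma^2+N^{-1/2}).$$

*Proof.* Extend $h'$ to the complex plane by
$$\Psi(x+i\eta)=\chi(\ell\eta/\delta)\sum_{j=0}^5h^{(j+1)}(x)\frac{(i\eta)^j}{j!}.$$
Then $\int|\bar\partial\Psi(x+i\eta)|\,dx\le C|\eta|^5\delta^{-6}\mathbf 1_{|\eta|\le\delta}$. For $1\le k\le5$, the Helffer–Sjöstrand formula gives
$$\partial_e^k\operatorname{Tr}h(H)=\frac{(-1)^{k-1}(k-1)!}{\pi}\int\bar\partial\Psi(z)\operatorname{Tr}\big[(G(z)E_e)^k\big]\,d^2z.$$
Let $\Gamma_*=\sup_{|x|\le c_0}\Gamma(x+i/N)$, which is at most $N$. By the monotonicity in (I3), this derivative is bounded by $C(\Gamma_*\log N)^k$.

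Replace the coordinates of $H$ by those of $H^\sigma$ one at a time. All intermediate matrices are of Wigner type with uniform constants, so $\Gamma_*\prec1$ for each of them. By the resolvent identity, this remains true for the supremum over perturbations $tE_e$ with $|t|\le N^{-1/3}$. Larger coordinates occur only on negligible events.

At each replacement, expand to fourth order around the matrix with that coordinate set to zero. The expectations of terms of order at most three agree. The fourth-order terms differ by at most $N^{-2+o(1)}\sigma^2$, and the remainders are at most $N^{-5/2+o(1)}$. Sum over the $O(N^2)$ coordinates. ∎

Let $g$ satisfy (b). Choose a smooth compactly supported $\varphi_*\ge\mathbf 1_{[-1,1]}$, and define
$$f_\delta=f*\varphi_\delta,\qquad h(x)=\int\varphi_*\big((x-t)/\delta\big)\,|df|(t).$$
Since $f$ and $g$ have the same total variation, both $f_\delta$ and $h$ are admissible. Moreover, $|f-f_\delta|\le h$ and $\|h\|_{L^1}\le C\delta$.

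Fix $t\in\mathbb R$. Apply Lemma 8.1 to $h$ and $f_\delta$, with $\Theta(x)=x$ and $\Theta(x)=e^{itx}$. Let $2\le\omega_N\le N^{o(1)}$ bound the prefactors in these estimates, and choose $\sigma=(\omega_N\log N)^{-1}$. Then $H^\sigma$ is regular, and all the comparison errors tend to zero.

By (5.8) and Proposition 4.1,
$$\mathbb E\operatorname{Tr}h(H^\sigma)\le CN\delta+o(1)\to0.$$
By comparison, $\mathbb E\operatorname{Tr}h(H)\to0$ as well. Hence $\nu(f-f_\delta)$ and $\nu^\sigma(f-f_\delta)$ tend to zero in $L^1$. It follows that
$$\mathbb Ee^{it\nu(f)}-\mathbb Ee^{it\nu^\sigma(f)}\to0,\qquad \mathbb E\nu(f)-\mathbb E\nu^\sigma(f)\to0.$$
Theorem 1(a), applied to $H^\sigma$, completes the proof. ∎

## 9. Sharpness

**The condition $N\eta_0\to\infty$ is necessary.** Suppose that $N\eta_0$ is bounded along a subsequence, and take a nonzero $g\ge0$ in $C_c^\infty$. Then $f\le h$ for an admissible $h$ with $\|h\|_{L^1}\le C/N$. Lemma 8.1 and (5.8), used as in Section 8, give $\mathbb E\operatorname{Tr}f(H)\le C$. The centered statistic is therefore bounded below, and cannot converge to a nondegenerate Gaussian.

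**Conditions (a) and (b) cannot both be dropped.** Suppose that, for each $N$, the entries take finitely many values. Fix a sequence $\eta_0$ as in Theorem 1. We construct $g_k\in C_c^\infty(-1,1)$ and $1=N_0<N_1<\cdots$ such that
$$\|g_k\|_{L^\infty}\le2^{-k}/N_{k-1},\qquad \|g_k\|_{\dot H}\le2^{-k},$$
and such that, at $N=N_k$, the statistic of $g_1+\dots+g_k$ belongs to any interval of length $k$ with probability at most $1/2$.

First choose a smooth $\tilde g_k$ satisfying the supremum bound and having sufficiently large $\dot H$ seminorm. Theorem 1(b) provides $N_k$ for which the probability bound holds with $\tilde g_k$ in place of $g_k$.

At this $N_k$, there are only finitely many possible rescaled eigenvalues. Points have zero $H^{1/2}$ capacity: in any neighborhood of a point, a smoothed logarithmic cutoff of height one can have arbitrarily small seminorm. A linear combination of disjointly supported cutoffs gives a function $g_k$ that agrees with $\tilde g_k$ at all these points and satisfies both norm bounds.

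The sum $g=\sum_kg_k$ is continuous, compactly supported and in $H^{1/2}$. At $N=N_k$, the terms with index greater than $k$ change the statistic by at most one. Hence the statistics of $g$ are not tight under any centering.
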